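\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\eps{\epsilon}
\def\T{{\mathrm T}}
\def\dd{\mathrm{d}}
\def\ee{\mathrm{e}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{From canards to transition times:\\ large deviations for stochastic mixed-mode oscillations}
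\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the probability that a fast--slow system with timescale ratio $\eps$, driven by white noise of intensity $\sigma$, follows a canard for a macroscopic time. On the exponential scale it equals $\ee^{-I/\eps}$, where $I$ is the integral along the canard of the unstable fast eigenvalues. The noise intensity does not enter. For $\eps\ll\sigma\ll\sqrt\eps$, this holds in any dimension and through arbitrary bifurcations of the fast equilibria. For systems with one fast and two slow variables and a folded node of eigenvalue ratio $\mu$, we obtain global large-deviation bounds and deduce the lifetime of a mixed-mode oscillation. Its logarithm is of order $1/\eps$, with a constant given by the cheapest canard that breaks the pattern, for noise intensities down to $\eps^{3/4+1/(2\mu)}$. This exponent is generically sharp. Only below it does Arrhenius' law take over, with a barrier of size $\eps^{1/2+1/\mu+o(1)}$.
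\end{abstract}

\section{Introduction}

Mixed-mode oscillations (MMOs), in which small and large oscillations alternate, occur in chemical reactions and in neurons. They are often modelled by equations with one fast and two slow variables~\cite{Survey}. In the best-studied mechanism, an open set of orbits is drawn into a folded node, performs small oscillations there, and is brought back by large relaxation loops~\cite{BKW}. The folded node also gives rise to canards, that is, orbits which continue along the repelling part of the critical manifold~\cite{Benoit,SW,Wechselberger}.

Berglund, Gentz and Kuehn~\cite{BGK12,BGK15} studied such systems, with timescale ratio $\eps$, under noise of intensity $\sigma\ll\eps^{3/4}$. They bounded the spreading of the random Poincar\'e map, and showed that noise makes sample paths leave the folded node early. The introduction of~\cite{BGK15} proposes two directions for further work, both concerning rare events. One is to treat the patterns as a singularly perturbed Markov chain, which requires knowing its small transition probabilities. The other is to determine the time needed to pass from one stable oscillation to another.

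For fixed $\eps$ and $\sigma\to0$, transition times follow Arrhenius' law $\ee^{V_\eps/\sigma^2}$, where $V_\eps$ solves a variational problem~\cite{FW}. This regime is increasingly well understood, see~\cite{Baudel} for random Poincar\'e maps and~\cite{BR,Nectoux} for prefactors in irreversible systems. These results do not say what happens when $\eps$ and $\sigma$ are both small, which is the situation in which MMOs are studied. Numerical work shows that the two limits compete~\cite{Boerner}; see also~\cite{Deeley} for transitions organised by canards.

In this article we treat the joint limit at the level of exponential asymptotics. Let $\mu\in(0,1)$ be the eigenvalue ratio of the folded node, and let $N$ be the number of cycles an MMO completes before the system reaches a given target, for instance another attractor. Under generic conditions we find
\begin{equation}\label{eq:intro}
\log\E N=
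\begin{cases}
(H+o(1))/\eps & \text{if $\eps^{\beta}\le\sigma\ll\sqrt\eps$ for some $\beta<\beta_c$,}\\[2pt]
\eps^{1/2+1/\mu+o(1)}/\sigma^2 & \text{if $\sigma\le\eps^{\beta_c}$,}
\end{cases}
\qquad \beta_c=\frac34+\frac1{2\mu}.
\end{equation}
The constant $H$ is the least slow divergence integral of a canard that breaks the pattern. It depends neither on the intensity nor on the covariance of the noise. The first regime can be very wide: for the Koper model simulated in~\cite{BGK15}, $\beta_c$ exceeds $20$.

The mechanism is the following. The folded node focuses orbits so strongly that very weak noise suffices to put a sample path on any outgoing canard. To keep it there, the noise has to cancel the instability. The required force is proportional to the deviation, which is itself of order $\sigma$, so $\sigma$ drops out of the cost. In this way the slow divergence integral, familiar from the deterministic theory of canard cycles~\cite{DDR}, becomes a rate function.

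Several ingredients have precedents. Kifer~\cite{Kifer} identified the sum of the unstable eigenvalues as the small-noise escape rate from a hyperbolic equilibrium. The same quantity appears in expansions of rate functions of reversible diffusions~\cite{DGM,LLM}, and in minimum-energy stabilisation~\cite{KS}. Berglund and Gentz~\cite{BG02,BGbook} bounded the tail of the delay at a dynamic pitchfork bifurcation in terms of the integrated linearisation, and Sowers~\cite{Sowers} studied planar canards with noise. The large-deviation principles for fast--slow diffusions in~\cite{Puhalskii,BZ} require fast noise that does not vanish, or a globally stable fast equilibrium. The role of the Weber equation at a folded node, and the focusing by a power of $\eps$, are known from~\cite{Benoit,SW,BKW}. To our knowledge, the matching bounds along canards and both lines of~\eqref{eq:intro} are new.

Section~\ref{sec:setup} introduces the assumptions. Section~\ref{sec:stoch} contains the probabilistic estimates, in any dimension. Sections~\ref{sec:folds} and~\ref{sec:node} deal with jumps and with the folded node, and Section~\ref{sec:main} assembles the results. These are:
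\begin{itemize}
\item \textbf{Theorem~\ref{thm:cost}} \emph{(cost of a canard)} gives the probability of following a solution of the reduced problem, without any hyperbolicity or genericity assumption;
\item \textbf{Theorem~\ref{thm:ldp}} \emph{(large deviations at a folded node)} gives global upper and lower bounds, and shows that the exponent $\beta_c$ is sharp;
\item \textbf{Theorem~\ref{thm:life}} \emph{(lifetime of an MMO)} is the precise form of~\eqref{eq:intro}.
\end{itemize}
Section~\ref{sec:ex} discusses two examples. All results are for fixed $\mu$. We do not compute prefactors, and we do not count small oscillations.

\medskip\noindent
\textbf{Notations:} Limits refer to $\eps\to0$ unless stated otherwise, and $a\ll b$ means $a/b\to0$. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants. The constants $c,C>0$ may change from line to line. Inequalities between symmetric matrices are meant as quadratic forms. The law of the process started in $P$ is $\P^P$.

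\section{Singular orbits -- The setup}\label{sec:setup}

We consider the process $X=(x,w)\in\R^m\times\R^n$ given by
\begin{equation}\label{eq:SDE}
\dd x_s=\frac1\eps f(X_s)\,\dd s+\frac{\sigma}{\sqrt\eps}F(X_s)\,\dd W_s,\qquad
\dd w_s=g(X_s)\,\dd s+\sigma G(X_s)\,\dd W_s,
\end{equation}
where $W$ is a standard multidimensional Brownian motion. A fixed ratio between the fast and slow noise intensities can be absorbed in $G$.
\begin{itemize}
\item[(A0)] The maps $f,g$ are $C^\infty$ and may depend smoothly on $\eps$. The maps $F,G$ are Lipschitz, the diffusion matrix $D=\binom FG\binom FG^\T$ satisfies $c\Id\le D\le C\Id$, and solutions do not explode.
\end{itemize}
Objects of the singular limit are evaluated at $\eps=0$. The critical set is $C_0=\{f=0\}$, and the reduced problem is $f=0$, $\dot w=g$. For a matrix $A$, let $\Lambda(A)$ be the sum of the positive real parts of its eigenvalues, counted with multiplicity. This is a continuous function of $A$. We write $\Lambda(p)=\Lambda(\partial_xf(p))$, and define the \emph{action} of a piecewise continuous path $\gamma$ in $C_0$ by
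\begin{equation}
I_T(\gamma)=\int_0^T\Lambda(\gamma_s)\,\dd s .
\end{equation}
For $m=1$, this is the slow divergence integral of the repelling parts of $\gamma$.

From Section~\ref{sec:folds} on, we take $m=1$ and $n=2$ and make two more assumptions.
\begin{itemize}
\item[(A1)] The set $C_0=C^{a-}\cup L^-\cup C^r\cup L^+\cup C^{a+}$ is S-shaped. Thus each $f(\cdot,w)$ has one simple zero, one simple and one double zero, or three simple zeros. We have $\partial_xf<0$ on $C^{a\pm}$ and $\partial_xf>0$ on $C^r$, while $\partial_x^2f\ne0$ and $\partial_wf\neq0$ on the folds $L^\pm$. Moreover, $|g|\le C(1+|X|)$, and $f\sign x\le-1$ for $|x|\ge C(1+|w|)$.
\item[(A2)] All but finitely many fold points are \emph{regular}, meaning that $\partial_wf\cdot g\ne0$. Each of the others is a folded focus or a folded node. At a folded node, the desingularised reduced flow, oriented like the reduced flow on $C^{a\pm}$, has eigenvalues $\lambda_s<\lambda_w<0$. We set $\mu=\lambda_w/\lambda_s$.
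\end{itemize}

Near any fold point, the Morse lemma with parameters provides coordinates $x$ and $w=(y,z)$ in which $f$ is a positive multiple of $y-x^2$ for $\eps=0$. All our coordinate changes preserve the fast fibres $\{w=\text{const}\}$. At a folded node, a shift of order $\eps$ and constant scalings of space and time then give the standard normal form (cf.~\cite{SW,Survey})
\begin{equation}\label{eq:nf}
f=(1+O_1)(y-x^2)+\eps O_1,\qquad g_1=-(1+\mu)x-z+O_2,\qquad g_2=\tfrac12\mu+O_1 .
\end{equation}
Here $x,z$ have weight $1$ and $y,\eps$ have weight $2$, and $O_j$ denotes a smooth function whose Taylor monomials all have weight at least $j$.

No reduced orbit reaches a folded focus. On the attracting sheet $x>0$, orbits arrive at a folded node and none leaves it. One of them is tangent to the strong direction $x=-z/\mu$. The others are tangent to the weak direction $x=-z$, and fill an open set called the \emph{funnel}. On $C^r$, orbits leave the node and none arrives. We call these outgoing orbits \emph{canards}. They form a one-parameter family, and all but one are tangent to the weak direction.

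Let $\cD$ be the open set of points which the fast flow attracts to $C^{a\pm}$. A \emph{singular orbit} starting in $\cD$ first jumps along its fibre to $C^{a\pm}$. It then obeys the following rules for all times.
\begin{itemize}
\item[(S1)] On $C^{a\pm}$ it follows the reduced flow until it reaches a fold. From a regular fold point, it jumps to the simple zero of $f$ in the same fibre.
\item[(S2)] At a folded node, it either jumps in the same way or leaves along any canard.
\item[(S3)] It may jump from a canard to either attracting sheet at any time. If the canard reaches a fold, it jumps as in (S1).
\end{itemize}
Jumps do not accumulate in finite time. Indeed, a jump from a fold lands away from the folds, and since $\dot z>0$ near a node, two passages through nodes cannot be arbitrarily close in time.

The singular orbit that takes no canard is called \emph{free}. A singular orbit is \emph{regular} on $[0,T]$ if all its arrivals at folded nodes up to time $T$ are through the funnel. The graph of a singular orbit $\gamma$ is understood to include the jump segments. A path $\varphi$ \emph{$\delta$-tracks} $\gamma$ on $[0,T]$ if $(s,\varphi_s)$ is at distance less than $\delta$ from this graph for all $s\le T$.

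For Theorem~\ref{thm:life}, we also assume the existence of a singular MMO, as in~\cite{BKW}.
\begin{itemize}
\item[(A3)] The free orbit starting at a folded node $p^*$ returns to $p^*$ through the funnel, and meets only regular fold points in between. We denote this cycle by $\Gamma$.
\end{itemize}

\section{The stochastic system}\label{sec:stoch}

In this section $m$ and $n$ are arbitrary, and only (A0) is assumed.

\subsection{Staying near an unstable point}

\begin{prop}\label{prop:upper}
For $p\in C_0$ and $\eta>0$, there exist $\delta,K>0$ such that for all small $\eps$ and $\sigma$, all $P$ and all $s\ge0$,
\[
\P^P\bigl\{|X_r-p|\le\delta\ \ \forall r\le s\bigr\}\le\sigma^{-K}\ee^{-(\Lambda(p)-\eta)s/\eps}.
\]
\end{prop}

\begin{proof}
We may assume that $\Lambda=\Lambda(p)>0$. Let $A_u$ be the restriction of $\partial_xf(p)$ to its unstable subspace, so that $\Tr A_u=\Lambda$. In the fast time $t=s/\eps$, the system $x'=f$, $w'=\eps g$, $\eps'=0$ has the equilibrium $(p,0)$, with the same unstable subspace. It has a local centre-stable manifold of any prescribed finite smoothness~\cite{Kelley}. Let $\xi(X,\eps)$ be the unstable coordinate, measured from this manifold. Then $\partial_x\xi$ is onto, and invariance gives $\xi'=(A_u+o(1))\xi$ along deterministic solutions. In this proof, $o(1)$ denotes terms that are uniformly small in the ball $|X-p|\le\delta$ when $\delta,\eps,\sigma$ are small. By It\^o's formula, $\zeta=\xi/\sigma$ satisfies
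\[
\dd\zeta=\bigl[(A_u+o(1))\zeta+\cO(\sigma)\bigr]\dd t+\Sigma\,\dd W_t,\qquad \Sigma\Sigma^\T=D_u+o(1),
\]
with a constant matrix $D_u>0$.

Let $Q>0$ solve $A_uQ+QA_u^\T=D_u$, and put $S=Q^{-1}$. Then $\frac12\Tr(D_uS)=\Lambda$. With $q=\frac12\zeta^\T S\zeta$, we also have
\[
\chi:=\zeta^\T SA_u\zeta=\tfrac12\zeta^\T SD_uS\zeta\ge c_0q
\]
for some $c_0>0$. For large $M$, set $\psi=(1+q/M)^{-1}$ and $V=\psi^M$. Since $\psi q\le M$, the drift $LV$ of $V$ satisfies
\begin{align*}
\frac{LV}{V}&=-\psi(\chi+\Lambda)+\Bigl(1+\frac1M\Bigr)\psi^2\chi+o(1)(1+M)\\
&=-\Lambda+\frac\psi M\bigl[\Lambda q-\psi\chi(q-1)\bigr]+o(1)(1+M).
\end{align*}
Let $q_0=1+2\Lambda/c_0$ and $M\ge q_0$. For $q\ge q_0$ we have $\psi(q-1)\ge\Lambda/c_0$, so the bracket is nonpositive. For $q\le q_0$ it is bounded independently of $M$. Choosing first $M$ and then $\delta,\eps,\sigma$, we obtain $LV\le-(\Lambda-\eta)V$ in the ball. Hence $\ee^{(\Lambda-\eta)t}V$ is a supermartingale up to the exit time. The claim follows because $\sigma^{2M+1}\le V\le1$ in the ball.
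\end{proof}

\subsection{Following an approximate solution}

The \emph{defect} of an absolutely continuous path $\varphi=(\varphi^x,\varphi^w)$ is
\begin{equation}
\cE(\varphi)=\int_0^T\Bigl[\frac1\eps\bigl|\eps\dot\varphi^x-f(\varphi)\bigr|^2+\bigl|\dot\varphi^w-g(\varphi)\bigr|^2\Bigr]\dd s .
\end{equation}
It is comparable to the Freidlin--Wentzell action. We say that paths $\varphi^\eps$ \emph{approximate} $\gamma$ if they are uniformly bounded, and converge to $\gamma$ locally uniformly outside a finite set of times.

\begin{prop}\label{prop:lower}
Let $\gamma:[0,T]\to C_0$ be piecewise continuous and approximated by $\varphi^\eps$. For $\eta,\delta>0$, there exist $K,c>0$ such that for all small $\eps$ and all $\sigma\in(0,1]$,
\[
\P^{\varphi^\eps_0}\Bigl\{\sup_{s\le T}|X_s-\varphi^\eps_s|<\delta\Bigr\}\ge
\exp\Bigl\{-\frac{I_T(\gamma)+\eta}{\eps}-K\frac{\cE(\varphi^\eps)}{\sigma^2}\Bigr\}-\ee^{-c/\sigma^2}.
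\]
\end{prop}

\begin{proof}
We may decrease $\delta$. Write $\varphi=\varphi^\eps$ and
\[
\zeta=\Bigl(\frac{x-\varphi^x}{\sigma},\ \frac{w-\varphi^w}{\sigma\sqrt\eps}\Bigr),\qquad
r=\Bigl(\frac{f(\varphi)-\eps\dot\varphi^x}{\sigma},\ \frac{\sqrt\eps\,(g(\varphi)-\dot\varphi^w)}{\sigma}\Bigr).
\]
Let $\tau$ be the first fast time at which $|\zeta|=\delta/\sigma$. Up to $\tau$ we have $|X-\varphi|\le\delta$, and the mean value theorem gives
\[
\dd\zeta=(\cA_t\zeta+r_t)\,\dd t+\tbinom FG\dd W_t,\qquad
\cA_t=\diag\bigl(\partial_xf(\varphi),0\bigr)+\cO(\delta+\sqrt\eps\,).
\]
Note that $r$ is deterministic and that $\int_0^{T/\eps}|r_t|^2\dd t=\cE(\varphi)/\sigma^2$.

We claim that there are a smooth $Q(s)>0$ and a bounded function $\lambda(s)\ge0$, both independent of $\eps$, such that $\int_0^T\lambda\le I_T(\gamma)+\eta$ and, for small $\delta,\eps$ and $t=s/\eps\le\tau$,
\begin{equation}\label{eq:LMI}
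D(X)-\cA_tQ(s)-Q(s)\cA_t^\T\ge c\Id,\qquad \tfrac12\Tr\bigl(D(X)Q(s)^{-1}\bigr)\le\lambda(s).
\end{equation}
Near a time $s$ at which $\gamma$ is continuous and the convergence is locally uniform, Lemma~\ref{lem:matrix} provides a constant $Q$, with $\lambda$ as close to $\Lambda(\gamma_s)$ as we wish. Near the finitely many other times, a fixed small multiple of the identity works. We use it on intervals so short that they contribute less than $\eta/2$ to $\int\lambda$. The first expression in~\eqref{eq:LMI} is affine in $Q$ and the second is convex, so a partition of unity proves the claim.

Let $S=Q^{-1}$ and $V=\exp\{-\frac12\zeta^\T S(\eps t)\zeta\}$. The drift of $V$, divided by $V$, is
\[
\tfrac12\zeta^\T\bigl(SDS-S\cA_t-\cA_t^\T S-\eps\dot S\bigr)\zeta-\zeta^\T Sr_t-\tfrac12\Tr(DS).
\]
By~\eqref{eq:LMI}, the first term is at least $c|\zeta|^2$. The whole expression is therefore at least $-\kappa_t$, where $\kappa_t=\lambda(\eps t)+K|r_t|^2$. Thus $V\exp\int_0^t\kappa$ is a submartingale up to $\tau$. We have $V=1$ initially, $V\le1$ always, and $V\le\ee^{-c/\sigma^2}$ at time $\tau$. Hence
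\[
1\le\exp\Bigl\{\int_0^{T/\eps}\kappa_t\,\dd t\Bigr\}\Bigl(\P\{\tau>T/\eps\}+\ee^{-c/\sigma^2}\Bigr).\qedhere
\]
\end{proof}

\subsection{The cost of a canard}

Let $\gamma:[0,T]\to C_0$ be piecewise continuous. Fix a finite set of times containing $0$, the discontinuities of $\gamma$, and the exceptional times of any approximation under consideration. Let $\cU_\delta$ be the event that $|X_s-\gamma_s|<\delta$ for all $s\le T$ at distance more than $\delta$ from this set.

\begin{thm}[Cost of a canard]\label{thm:cost}
Assume {\rm(A0)}, $\sigma\ll\sqrt\eps$ and $\eps\log\sigma\to0$. Then
\begin{equation}\label{eq:cost-up}
\lim_{\delta\to0}\limsup_{\eps\to0}\eps\log\sup_P\P^P(\cU_\delta)\le-I_T(\gamma).
\end{equation}
If $\gamma$ is approximated by paths with $\eps\,\cE(\varphi^\eps)\ll\sigma^2$, then for all $\delta>0$,
\begin{equation}\label{eq:cost-low}
\liminf_{\eps\to0}\eps\log\P^{\varphi_0^\eps}(\cU_\delta)\ge-I_T(\gamma).
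\end{equation}
Such paths exist if $\gamma$ is approximated by deterministic solutions. If $\sigma\gg\eps$, they exist for every solution $\gamma\in H^1([0,T])$ of the reduced problem.
\end{thm}

\begin{proof}
Fix $\eta>0$. Cover the closure of the range of $\gamma$ by finitely many open balls as in Proposition~\ref{prop:upper}, in each of which $\Lambda$ varies by less than $\eta$. For small $\delta$, the times constrained by $\cU_\delta$ split into finitely many intervals, on each of which the path has to stay in one ball. The Markov property gives
\[
\P^P(\cU_\delta)\le\sigma^{-C}\exp\{-(I_T(\gamma)-2\eta T-\cO(\delta))/\eps\},
\]
which proves~\eqref{eq:cost-up}. The bound~\eqref{eq:cost-low} follows from Proposition~\ref{prop:lower}, since $\ee^{-c/\sigma^2}$ is negligible for $\sigma^2\ll\eps$. Deterministic solutions have defect zero. An $H^1$ solution of the reduced problem has defect $\cO(\eps)$, so for $\sigma\gg\eps$ we can take $\varphi^\eps=\gamma$.
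\end{proof}

For $\eps\ll\sigma\ll\sqrt\eps$, the path $\gamma$ may thus cross Hopf points, branch points or folded singularities of any degeneracy, and its probability is always $\ee^{-I_T(\gamma)/\eps}$ on the exponential scale.

\section{Folds and jumps}\label{sec:folds}

From now on we assume (A0)--(A2). We show that sample paths follow singular orbits, except on an event which is negligible on the scale $1/\eps$.

For $\eps\le\kappa<1$, a \emph{$\kappa$-pseudo-orbit} is a $C^1$ path on $[0,1/\kappa]$ with $|\eps\dot x-f|\le\kappa$ and $|\dot w-g|\le\kappa$. By (A1) and Gronwall's lemma, pseudo-orbits starting in a bounded set are uniformly bounded on bounded time intervals. We use local Hausdorff convergence of graphs, for which the closed subsets of $[0,\infty)\times\R^3$ form a compact metrisable space.

\begin{lem}\label{lem:limit}
Let $(x^j,w^j)$ be $\kappa_j$-pseudo-orbits with $\kappa_j\to0$. Suppose that their initial points converge to $P\in\cD$ and that their graphs converge to $\cG$. Then $\cG$ is contained in the graph of a singular orbit starting in $P$.
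\end{lem}

\begin{proof}
The $w^j$ are locally equi-Lipschitz, so they converge to a path $w_s$. Let $\cG_s$ be the set of fast coordinates of the points of $\cG$ at time $s$. Where $f$ is bounded away from zero, $\dot x^j$ has the sign of $f$ and size of order $1/\eps_j$. Such a region is therefore traversed in time $\cO(\eps_j)$, and cannot be crossed against the fast flow. Using such regions as barriers on both sides of an attracting branch, we obtain:
\begin{itemize}
\item[(i)] If a point of $\cG$ at time $s$ lies in $\cD$, then after time $s$ the set $\cG$ coincides with the corresponding attracting branch, until this branch reaches a fold.
\item[(ii)] On an open time interval where $f(\cdot,w_s)$ has three zeros, $\cG$ coincides with the middle one up to some time, possibly an endpoint, and with one of the outer ones afterwards.
\end{itemize}
Statement (ii) follows from (i), since all points of such a fibre except the middle zero lie in $\cD$. Whenever $\cG$ coincides with a branch, $w$ solves the reduced problem on it. The barriers also confine $\cG_s$ to the jump segment at a jump time.

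It remains to continue $\cG$ past a time $s_1$ at which a branch arrives at a fold point $q$. Use coordinates in which $f$ is a positive multiple of $y-x^2$ near $q$, so that the simple zero lies on the side $x<0$. The barriers exclude points with $x>0$ from $\cG_{s_1}$. If $\cG_{s_1}$ contains a point with $x<0$, then (i) yields the jump in (S1).

Otherwise $\cG_{s_1}=\{0\}$. As $\cG$ is closed, it stays near $q$ for $s$ near $s_1$. Then $y_s\ge0$ for such $s$, since $y_s<0$ would force a jump by (i). If $q$ is regular, then $g_1(q)<0$, because $q$ was reached from $y>0$. As $\dot y$ is close to $g_1(q)$, this is a contradiction.

Hence $q$ is a folded node. By~\eqref{eq:nf}, $z$ increases, and the fold points with small $z>0$ are regular with $g_1<0$. The argument just given therefore excludes $y_s=0$ shortly after $s_1$. Thus $y_s>0$ and (ii) applies. No reduced orbit leaves the node on the attracting sheet, so $\cG$ follows a canard. This gives (S2) and (S3). Since jumps do not accumulate, the construction covers all times.
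\end{proof}

In particular, deterministic solutions converge to the free orbit until it first arrives at a folded node.

\begin{prop}\label{prop:cover}
Let $K\subset\cD$ be compact, and assign numbers $T_\gamma,\delta_\gamma>0$ to every singular orbit $\gamma$ starting in $K$. Then there are finitely many such orbits $\gamma_i$ and a $c>0$ with the following property. For small $\eps$, all $\sigma$ and all $P$ within distance $c$ of $K$,
\[
\P^P\bigl\{X\text{ $\delta_{\gamma_i}$-tracks $\gamma_i$ on $[0,T_{\gamma_i}]$ for some $i$}\bigr\}\ge1-\eps^{-2}\ee^{-c/\sigma^2}.
\]
\end{prop}

\begin{proof}
Consider the graphs of $\kappa$-pseudo-orbits starting within distance $\kappa$ of $K$. Their cluster points as $\kappa\to0$ form a compact set. Lying within distance less than $\delta_\gamma/2$ of the graph of $\gamma$ up to time $T_\gamma$ is an open condition. By Lemma~\ref{lem:limit}, these conditions cover the compact set, and we select a finite subcover. For a sufficiently small fixed $\kappa$, every $\kappa$-pseudo-orbit starting within $\kappa$ of $K$ then $\delta_{\gamma_i}/2$-tracks some $\gamma_i$.

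For $\ell,\ell'\in(0,1]$, define $Z=(Z^x,Z^w)$ by
\begin{equation}\label{eq:Z}
Z^x_s=\frac{\sigma}{\sqrt\eps}\int_0^s\ee^{-(s-r)/\ell}F(X_r)\,\dd W_r,\qquad
Z^w_s=\sigma\int_0^s\ee^{-(s-r)/\ell'}G(X_r)\,\dd W_r .
\end{equation}
Then $\varphi=X-Z$ is $C^1$, and
\begin{equation}\label{eq:phi}
\eps\dot\varphi^x=f(\varphi+Z)+\eps Z^x/\ell,\qquad \dot\varphi^w=g(\varphi+Z)+Z^w/\ell'.
\end{equation}
Take $\ell=\eps$ and $\ell'=1$. For any fixed $\kappa'>0$, Lemma~\ref{lem:conv} gives $|Z|\le\kappa'$ on $[0,1/\kappa]$ with probability at least $1-\eps^{-2}\ee^{-c/\sigma^2}$. If $\kappa'$ is small, then on this event $\varphi$ is a $\kappa$-pseudo-orbit as long as it stays in a given compact set. By the a priori bound on pseudo-orbits, it never leaves a large enough one. Taking also $\kappa'<\min_i\delta_{\gamma_i}/2$ concludes the proof.
\end{proof}

\section{The folded node}\label{sec:node}

In this section we determine how much noise is needed to connect an incoming orbit to an outgoing canard.

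\subsection{Normal form}

With $z$ as independent variable, the normal form~\eqref{eq:nf} becomes
\begin{equation}\label{eq:nfz}
\tfrac12\mu\eps\,x'=y-x^2+O_3,\qquad \tfrac12\mu\,y'=-(1+\mu)x-z+O_2 .
\end{equation}
Put $\varrho=|z|+\sqrt\eps$ and $J=\lceil1/\mu\rceil$.

\begin{lem}\label{lem:formal}
There are polynomials $x^*=-z+O_2$ and $y^*=z^2-\mu\eps/2+O_3$ in $(z,\eps)$ which solve the two equations~\eqref{eq:nfz} with errors $\cO(\varrho^{J+1})$ and $\cO(\varrho^J)$, respectively.
\end{lem}

\begin{proof}
The displayed terms leave errors $O_3$ and $O_2$. Suppose the errors are $O_{j+1}$ and $O_j$, with $2\le j<J$. Adding homogeneous polynomials $u,v$ of weights $j,j+1$ changes their leading parts by
\[
\bigl(\tfrac12\mu\eps u'-2zu-v,\ \ \tfrac12\mu v'+(1+\mu)u\bigr).
\]
This is a linear map between spaces of equal dimension. An element of its kernel satisfies $\frac12\mu\eps u''-2zu'+\frac2\mu u=0$. If $u\ne0$, its degree in $z$ must then equal $1/\mu$, which exceeds $j$. So the map is bijective, and the leading errors can be removed.
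\end{proof}

Suppose that $1/\mu\notin\N$, so that $J>1/\mu$. By Sternberg's theorem~\cite{Sternberg}, the desingularised flow is then smoothly conjugate to its linear part near the node. In linearising coordinates, the orbits tangent to the weak direction are the curves $\eta_s=c|\eta_w|^{1/\mu}$. We call the smooth one, with $c=0$, the \emph{weak canard}. The recursion above determines its Taylor expansion, so it satisfies $x-x^*(z,0)=\cO(|z|^J)$. On each of the others,
\begin{equation}\label{eq:nonsmooth}
|x-x^*(z,0)|\asymp|z|^{1/\mu}\qquad\text{as } z\to0 .
\end{equation}

We return to general $\mu$. For $0\le k\le\sqrt\eps$, a \emph{$k$-solution} is a $C^1$ path near the node $p^*$ such that
\[
|\eps\dot x-f|\le Ck\bigl(|X-p^*|+\sqrt\eps\,\bigr),\qquad |\dot w-g|\le Ck .
\]
Fibre-preserving coordinate changes only affect the constant $C$ here. They also change the defect by a bounded factor only. Set $u=x-x^*$ and $v=y-y^*$, and for small $\theta>0$ let
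\[
\cW=\{\varrho\le\theta,\ |u|\le\theta\varrho,\ |v|\le\theta\varrho^2\}.
\]
With $\omega=\varrho+|u|/\varrho+|v|/\varrho^2\le3\theta$ and $e=\varrho^J+k$, a $k$-solution in $\cW$ satisfies
\begin{equation}\label{eq:uv}
\begin{aligned}
\tfrac12\mu\eps\,u'&=2zu+v+\cO\bigl(\omega(\varrho|u|+|v|)+\varrho e\bigr),\\
\tfrac12\mu\,v'&=-(1+\mu)u+\cO\bigl(\omega(|u|+|v|/\varrho)+e\bigr).
\end{aligned}
\end{equation}
Let $L=\theta^{-1/2}$. For $r=|z|\ge L\sqrt\eps$, introduce the slow and fast deviations $b=v/(2z)$ and $a=u+b$. For either sign of $z$, the system~\eqref{eq:uv} becomes
\begin{equation}\label{eq:ab}
r\frac{\dd b}{\dd r}=\frac1\mu b-\frac{1+\mu}{\mu}a+R_1,\qquad
r\frac{\dd a}{\dd r}=\frac{r^2}{\eps}\Bigl(\frac4\mu a+R_2\Bigr),
\end{equation}
where $|R_i|\le C(\theta|a|+\theta|b|+e)$ with $C$ independent of $\theta$.

\subsection{Approach}

\begin{lem}\label{lem:approach}
Let $1<\nu<1/\mu$, and let $\theta$ be small. Let $\gamma$ be a reduced orbit tangent to the weak direction, either arriving at the node or leaving it. For every small $r_0$, the following holds for $k\ll\eps^{\nu/2}$, small $\eps$, and $k$-solutions that are close enough to $\gamma$ at $|z|=r_0$.
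\begin{itemize}
\item[\rm(a)] For $L\sqrt\eps\le r\le r_0$, the solution lies in $\cW$ and satisfies $|a|+|b|\le C(r_0)r^\nu$.
\item[\rm(b)] Suppose in addition that $1/\mu<\nu'<J$, that $k\ll\eps^{\nu'/2}$, and that $\gamma$ is not the weak canard. Then, for $\theta$ small depending on $\nu'$, we have $|a|\le\sqrt\theta\,|b|$ and $|b|\ge r^{\nu'}$ in the same range.
\end{itemize}
\end{lem}

\begin{proof}
(a) Put $B(r)=\frac18\theta r_0(r/r_0)^\nu$, and consider the block $|b|\le B$, $|a|\le\sqrt\theta B$. It lies in $\cW$. Tangency to the weak direction means that $a,b=o(r)$ along $\gamma$, so the solution is inside the block at $r=r_0$. Since $J>\nu>1$, we have $e\le\theta B$ in the whole range if $r_0$ and then $\eps$ are small. On the faces $|b|=B$ and $|a|=\sqrt\theta B$, respectively, \eqref{eq:ab} gives
\[
r\frac{\dd\log|b|}{\dd r}\ge\frac1\mu-C\sqrt\theta>\nu,\qquad
r\frac{\dd\log|a|}{\dd r}\ge\frac1\theta\Bigl(\frac4\mu-C\sqrt\theta\Bigr)>\nu .
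\]
So the solution cannot leave the block as $r$ decreases.

(b) Along $\gamma$, the first equation in~\eqref{eq:uv} with $\eps=0$ gives $|a|\le C\theta|b|+Cr^J$. By~\eqref{eq:nonsmooth} we then have $|b|\asymp r^{1/\mu}$, so both inequalities hold strictly at $r=r_0$. As long as they hold, we have $e\le\theta|b|$, and therefore
\[
r\frac{\dd\log|b|}{\dd r}\le\frac1\mu+C\sqrt\theta<\nu' .
\]
On the face $|a|=\sqrt\theta|b|$, we have $r\,\dd\log|a|/\dd r\ge c/\theta>\nu'$. Thus both inequalities persist as $r$ decreases.
\end{proof}

\subsection{Neighbourhood -- Connecting two orbits}

\begin{prop}\label{prop:connect}
Let $\gamma$ be a singular orbit starting in $P\in\cD$ and regular on $[0,T]$, and let $P_\eps\to P$. Let $1<\nu<1/\mu$ for each node that $\gamma$ visits. Then there are paths $\varphi^\eps$ starting in $P_\eps$ which track $\gamma$ on $[0,T]$ with accuracy tending to zero, and satisfy $\cE(\varphi^\eps)=\cO(\eps^{1/2+\nu})$.
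\end{prop}

\begin{proof}
Suppose first that at each passage through a node, $\gamma$ takes a canard tangent to the weak direction and later jumps from a point of $C^r$. Consider the first passage.

Let $\varphi^-$ be the deterministic solution starting in $P_\eps$. By Lemma~\ref{lem:limit}, it converges to $\gamma$ up to the node. Let $\varphi^+$ be the deterministic solution through a fixed interior point of the jump segment that ends the canard. Forward in time, it converges to $\gamma$ up to the next arrival at a node. Backward in time $C^r$ is attracting, so by Tikhonov's theorem $\varphi^+$ converges to the canard away from the node.

Lemma~\ref{lem:approach}(a) with $k=0$ applies to both solutions. It keeps them in $\cW$ as they near the node, and gives
\[
u=\cO(\eps^{\nu/2}),\qquad v=\cO(\eps^{(\nu+1)/2})\qquad\text{at } z=\mp L\sqrt\eps .
\]
On $|z|\le L\sqrt\eps$ we interpolate $u$ and $v$ linearly in $z$, and define time by $\dot z=g_2$. By~\eqref{eq:uv}, the errors in the fast and slow equations are $\cO(\eps^{(\nu+1)/2})$ and $\cO(\eps^{\nu/2})$. They act during a time $\cO(\sqrt\eps\,)$, so the defect is $\cO(\eps^{1/2+\nu})$. Since $\dot z\asymp1$ near the node, the time parametrisation converges as well. We repeat the construction at each of the finitely many later passages, with $\varphi^+$ in the role of $\varphi^-$.

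A general regular orbit is a limit on $[0,T]$ of orbits of this kind. A jump at the node is approximated by a short canard followed by a jump. The strong canard is a limit of canards tangent to the weak direction. A canard ending at a fold can be left slightly earlier, and one still running at time $T$ can be left after $T$. The subsequent free motion depends continuously on the landing point, and still enters the open funnel. We apply the first part to these orbits with a slightly larger $\nu$, which absorbs the constants, and take a diagonal sequence.
\end{proof}

\subsection{Escape}

The next result shows that the exponent $1/2+1/\mu$ cannot be improved.

\begin{prop}\label{prop:escape}
Assume $1/\mu\notin\N$, and let $\nu_1>1/\mu$. Let $\gamma$ be a singular orbit which arrives at the node before time $T$ through the funnel, but not along the weak canard, and which leaves along a canard. Then there are $\delta,c>0$ such that for small $\eps$, all $\sigma$ and all $P$,
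\[
\P^P\{X\text{ $\delta$-tracks $\gamma$ on }[0,T]\}\le\eps^{-1}\exp\{-c\,\eps^{1/2+\nu_1}/\sigma^2\}.
\]
\end{prop}

\begin{proof}
Let $k=\eps^{\nu_1/2}$, and take $\ell=\ell'=\sqrt\eps$ in~\eqref{eq:Z}. By Lemma~\ref{lem:conv}, we have $|Z^x|\le k$ and $|Z^w|\le k\sqrt\eps$ on $[0,T]$, except on an event of the stated probability. Since $\partial_xf=\cO(|X-p^*|+\eps)$, it follows from~\eqref{eq:phi} that $X-Z$ is then a $k$-solution near the node.

It thus suffices to show that for small $\delta$ and $\eps$, no $k$-solution $2\delta$-tracks $\gamma$ from $z=-r_0$ to a small fixed $z_2>0$. Suppose that such solutions exist along a sequence $\eps\to0$. Fix $\nu\in(1,1/\mu)$ and $\nu'\in(1/\mu,\min\{\nu_1,J\})$, and choose $\theta$ as in Lemma~\ref{lem:approach}. Let $L'\ge L$ be large, and $r_0,z_2$ small, depending on $\theta$.

\medskip\noindent
\emph{Step 1: Crossing the node.} Let $m_\eps$ be the value of $|b|$ at $z=-L\sqrt\eps$. By Lemma~\ref{lem:approach},
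\[
c\,\eps^{\nu'/2}\le m_\eps\le C\eps^{\nu/2}\ll\sqrt\eps .
\]
Put $z=\sqrt\eps\,t$, $U=u/m_\eps$ and $V=v/(m_\eps\sqrt\eps\,)$. On bounded $t$-intervals we have $e/m_\eps\to0$. By Gronwall's lemma, $U$ and $V$ stay bounded there, so that $\omega\to0$. Along a subsequence, $(U,V)$ therefore converges locally uniformly on $\R$ to a nonzero solution of
\[
\tfrac12\mu U'=2tU+V,\qquad \tfrac12\mu V'=-(1+\mu)U .
\]
In the variable $\tau=t\sqrt{2/\mu}$, this is Hermite's equation $U_{\tau\tau}-2\tau U_\tau+\frac2\mu U=0$.

The limit satisfies $|a|\le|b|$ for $t\le-L$. By the first equation in~\eqref{eq:ab}, it is polynomially bounded as $t\to-\infty$. If it satisfied $|a|\le10|b|$ for all $t\ge L'$, it would also be polynomially bounded as $t\to+\infty$. Then $\ee^{-\tau^2/2}U$ would be an $L^2$ eigenfunction of the harmonic oscillator, which is impossible because $1/\mu\notin\N$. Hence there is a $t_1\ge L'$ such that, for small $\eps$ in the subsequence,
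\[
|a|>10|b|\quad\text{and}\quad |a|\asymp m_\eps\gg e\qquad\text{at } z=t_1\sqrt\eps .
\]

\medskip\noindent
\emph{Step 2: Leaving $\cW$.} As long as the solution is in $\cW$, with $|a|\ge10|b|$ and $|a|\ge e/\theta$, the system~\eqref{eq:ab} gives
\[
(\log|a|)'\ge\frac{2z}{\mu\eps},\qquad |b'|\le\frac{C|a|}{z},\qquad (\log e)'\le\frac Jz .
\]
Since $z^2/\eps\ge L'^2$ is large, both inequalities persist. So the solution leaves $\cW$ at some $z_1=\cO(\sqrt{\eps|\log\eps|}\,)$. As $|u|\ge9|b|$, it does so through the face $|u|=\theta\varrho$. At this point,
\begin{equation}\label{eq:out}
|x+\sqrt y\,|=|u+b|+\cO\bigl(\theta^2z+z/L'^2+z^2\bigr)\ge\tfrac12\theta\sqrt y .
\end{equation}

\medskip\noindent
\emph{Step 3: No return to the repelling sheet.} For $z\ge L'\sqrt\eps$, consider the strip
\[
\cS=\bigl\{|x+\sqrt y\,|\le\tfrac14\theta\sqrt y,\ \ y\ge z^2/4\bigr\}.
\]
In $\cS$, the errors in the two equations~\eqref{eq:nfz}, including those due to $k$, are $\cO(y^{3/2}+k\sqrt y\,)$ and $\cO(y+k)$. On the two sides of $\cS$, we have $|y-x^2|\asymp\theta y$ and $y'=\cO(\sqrt y\,)$. Thus $(x/\sqrt y\,)'$ is the sum of an outward term of order $\theta\sqrt y/\eps$ and a term $\cO(1/\sqrt y\,)$. The former dominates because $y/\eps\ge L'^2/4$. On the face $y=z^2/4$,
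\[
(y-z^2/4)'=z\Bigl(\frac12-\frac1\mu+\cO(\theta)\Bigr)<0 .
\]
Hence a $k$-solution cannot enter $\cS$ while it stays near the node. By~\eqref{eq:out}, our solution is outside $\cS$ for $z_1\le z\le z_2$.

On the other hand, $y/z^2$ tends to $1$ or to $\mu^{-2}$ along any canard as $z\to0$. So the canard of $\gamma$ lies in the interior of $\cS$ at $z=z_2$. For small $\delta$, this contradicts tracking.
\end{proof}

\section{From canards to transition times}\label{sec:main}

\subsection{Large deviations}

Recall that $\beta_c=\frac34+\frac1{2\mu}$.

\begin{thm}[Large deviations at a folded node]\label{thm:ldp}
Assume {\rm(A0)--(A2)}. Let $X_0=P_\eps\to P\in\cD$, and fix $T,\delta,\eta>0$. All singular orbits below start in $P$, and tracking refers to $[0,T]$.
\begin{itemize}
\item[\rm(a)] If $\sigma\ll\sqrt\eps$ and $\eps\log\sigma\to0$, then for every $h\ge0$ and small $\eps$,
\[
\P\{X\text{ $\delta$-tracks no singular orbit $\gamma$ with } I_T(\gamma)\le h\}\le\ee^{-h/\eps}.
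\]
\item[\rm(b)] Let $\gamma$ be regular on $[0,T]$. Suppose that $\eps^\beta\le\sigma\ll\sqrt\eps$, where $\beta<\beta_c$ for each node that $\gamma$ visits. Then for small $\eps$,
\[
\P\{X\text{ $\delta$-tracks }\gamma\}\ge\ee^{-(I_T(\gamma)+\eta)/\eps}.
\]
\item[\rm(c)] Let $\gamma$ be as in Proposition~\ref{prop:escape}, with $1/\mu\notin\N$ and no other passage through a node up to time $T$. If $\delta$ is small enough, then uniformly in $\sigma\le\eps^{\beta_c}$,
\[
\P\{X\text{ $\delta$-tracks }\gamma\}=\exp\bigl\{-\eps^{1/2+1/\mu+o(1)}/\sigma^2\bigr\}.
\]
\end{itemize}
\end{thm}

\begin{proof}
(a) We apply Proposition~\ref{prop:cover} with $K=\{P\}$ and $T_\gamma=T$. If $I_T(\gamma)\le h$, we take $\delta_\gamma=\delta$. Otherwise, \eqref{eq:cost-up} provides a $\delta_\gamma$ such that $\delta_\gamma$-tracking $\gamma$ has probability $o(\ee^{-h/\eps})$. There are finitely many terms, and $\eps^{-2}\ee^{-c/\sigma^2}$ is negligible.

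(b) Choose $\nu>\max\{1,2\beta-3/2\}$ with $\nu<1/\mu$ for all nodes visited. The paths of Proposition~\ref{prop:connect} then satisfy $\eps\,\cE(\varphi^\eps)\ll\sigma^2$, and Proposition~\ref{prop:lower} gives the bound.

(c) The condition on $\sigma$ means that $\eps^{1/2+1/\mu}/\sigma^2\ge1/\eps$. The lower bound thus follows from Propositions~\ref{prop:lower} and~\ref{prop:connect} with $\nu\uparrow1/\mu$. The upper bound follows from Proposition~\ref{prop:escape} with $\nu_1\downarrow1/\mu$, once we check that $\delta$ can be kept fixed. Take the $\delta$ given there for one value $\nu_1=\bar\nu$. For any $\nu_1$, use Proposition~\ref{prop:cover} to cover the tracking event by narrower tracking events around finitely many singular orbits. If $\delta$ is small, only orbits close to $\gamma$ can contribute. These also arrive off the weak canard and leave along a canard, so Proposition~\ref{prop:escape} applies to each of them with exponent $\nu_1$.
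\end{proof}

\subsection{The lifetime of an MMO}

We now also assume (A3), and $\mu$ refers to $p^*$. Let the target $B\subset\R^3$ be a closed set, disjoint from $\Gamma$, whose interior $B^\circ$ contains all other folded nodes. Typically $B$ is a neighbourhood of the other attractors, or the complement of a neighbourhood of $\Gamma$. Let $\tau_B$ be its first-hitting time.

An \emph{excursion} is a singular orbit starting at $p^*$, considered up to its first return to $p^*$, or forever if it does not return. Define
\begin{align*}
H&=\inf\{\text{action of an excursion that meets $B$ or never returns}\},\\
H'&=\inf\{\text{action of an excursion that enters }B^\circ\}.
\end{align*}
The action is counted only until $B$, respectively $B^\circ$, is reached. Only one canard contributes to it, so these are minimisation problems over a jump-off point in the two-dimensional sheet $C^r$. Clearly $H\le H'$; equality is discussed in Remark~\ref{rem:HH}.

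\begin{lem}\label{lem:small}
Excursions of small action stay close to $\Gamma$ and return to $p^*$. In particular, $H>0$.
\end{lem}

\begin{proof}
On a canard near $p^*$, the normal form~\eqref{eq:nf} gives $\partial_xf\asymp|x|$, $z\asymp s$ and $\dot y\le C|x|-z/2$. Hence $y+cs^2\le CI_s$, so a canard of small action is short and ends near $p^*$. If the orbit then jumps to the adjacent attracting sheet, we have $\dot y\le-z/2$ there, and it soon reaches a regular fold point near $p^*$. In all cases it lands on the other sheet close to $\Gamma$. The claim follows from (A3), since free orbits through regular fold points depend continuously on their initial point and the funnel is open.
\end{proof}

To count cycles, let $V\subset\cD$ be a closed ball centred at a point of $\Gamma$ in the funnel. We take it so small that all free orbits starting in $V$ reach $p^*$ through the funnel without meeting $B$. If $1/\mu\notin\N$ and $\Gamma$ does not arrive along the weak canard, we require the same of these orbits. Let $s_0$ be half the period of $\Gamma$. For $X_0\in V$, put
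\[
\tau_0=0,\qquad \tau_{j+1}=\inf\{s\ge\tau_j+s_0\colon X_s\in V\},\qquad N=\#\{j\ge0\colon\tau_j<\tau_B\}.
\]

\begin{thm}[Lifetime of an MMO]\label{thm:life}
Assume {\rm(A0)--(A3)} and $H'<\infty$. The following holds uniformly in $X_0\in V$.
\begin{itemize}
\item[\rm(a)] Let $\eps^\beta\le\sigma\ll\sqrt\eps$ with $\beta<\beta_c$. Then for every $\eta>0$,
\[
\P\bigl\{\ee^{(H-\eta)/\eps}\le N\le\ee^{(H'+\eta)/\eps}\bigr\}\to1,
\]
and $\E N$ satisfies the same two bounds for small $\eps$. If every excursion of finite action returns to $p^*$ or enters $B^\circ$, the bounds in probability also hold for $\tau_B$.
\item[\rm(b)] Suppose that $1/\mu\notin\N$ and that $\Gamma$ does not arrive along the weak canard. Then, uniformly in $\sigma\le\eps^{\beta_c}$,
\[
\sigma^2\log\E N=\eps^{1/2+1/\mu+o(1)}.
\]
\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1: Lower bound in (a).} Let $\gamma$ be a singular orbit starting in $V$, with total action at most $H-\eta$. By the definition of $H$, it returns to $p^*$ infinitely often without meeting $B$. The actions of its excursions tend to zero. By Lemma~\ref{lem:small}, it enters the interior of $V$ at some time larger than $s_0$. So we can choose $T_\gamma$ and $\delta_\gamma$ such that tracking $\gamma$ implies $\tau_1<\tau_B$.

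For every other $\gamma$ starting in $V$, we choose $T_\gamma$ with $I_{T_\gamma}(\gamma)>H-\eta$, and then $\delta_\gamma$ by~\eqref{eq:cost-up}. Proposition~\ref{prop:cover} with $K=V$ yields
\[
p_+:=\sup_{P\in V}\bigl(1-\P^P\{\tau_1<\tau_B\}\bigr)\le\ee^{-(H-\eta)/\eps}.
\]
By the strong Markov property, $\P\{N\le j\}\le jp_+$. As $\eta$ is arbitrary, this gives the lower bounds on $N$ and $\E N$.

\medskip\noindent
\emph{Step 2: Upper bound in (a).} Take an excursion that enters $B^\circ$ with action less than $H'+\eta/2$. Stop it shortly afterwards, before it reaches any node. Preceded by the free orbit from any $P\in V$, it forms a regular singular orbit, of duration less than some $T$ independent of $P$. A continuous path that tracks this orbit closely enough hits $B$. We apply Theorem~\ref{thm:ldp}(b) along convergent sequences of initial points. Since $V$ is compact, we obtain
\[
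p_-:=\inf_{P\in V}\P^P\{\tau_B\le T\}\ge\ee^{-(H'+\eta)/\eps}.
\]
With $j_0=\lceil T/s_0\rceil+1$, the strong Markov property gives $\P\{N>jj_0\}\le(1-p_-)^j$. This proves the upper bounds.

\medskip\noindent
\emph{Step 3: The transition time.} Under the additional hypothesis, every singular orbit starting in $V$ has infinite total action, or enters $B^\circ$, or enters the interior of $V$ after time $s_0$. As in Step 1, there is a $T'$ such that
\[
\P^P\{\min(\tau_1,\tau_B)>T'\}\le\ee^{-(H'+1)/\eps}\qquad\text{for all } P\in V .
\]
Together with Step 2, this shows that $s_0(N-1)\le\tau_B\le T'N$ with probability tending to one.

\medskip\noindent
\emph{Step 4: Proof of (b).} A singular orbit starting in $V$ either jumps at its first arrival at $p^*$ and follows $\Gamma$ back to $V$, or leaves $p^*$ along a canard. In the second case Proposition~\ref{prop:escape} applies. For any $\nu_1>1/\mu$, Proposition~\ref{prop:cover} therefore gives
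\[
p_+\le\eps^{-3}\exp\{-c\,\eps^{1/2+\nu_1}/\sigma^2\}.
\]
For any $\nu\in(1,1/\mu)$, Propositions~\ref{prop:lower} and~\ref{prop:connect}, applied to the orbit of Step 2, give
\[
p_-\ge\tfrac12\exp\{-C/\eps-C\eps^{1/2+\nu}/\sigma^2\}.
\]
We have $1/p_+\le\E N\le j_0/p_-$ and $\eps^{1/2+1/\mu}/\sigma^2\ge1/\eps$. Letting $\nu$ and $\nu_1$ tend to $1/\mu$ concludes the proof.
\end{proof}

\begin{rem}\label{rem:HH}
The equality $H=H'$ plays the role of the usual regularity condition on the boundary in exit problems. It holds whenever an excursion realising $H$ can be approximated, together with its action, by excursions entering $B^\circ$. This is the case if the cheapest canard lands on a curve separating the basin of $\Gamma$ from that of $B^\circ$, and neighbouring canards land on the far side.

For exit problems, the equality is generic in the following sense. Suppose that every non-returning excursion of finite action meets $B$, and let $B_r$ be the closed $r$-neighbourhood of $B$. For small $r>r'>0$ we have $H(B_r)\le H'(B_r)\le H(B_{r'})$. By monotonicity, $H(B_r)=H'(B_r)$ for all but countably many $r$. For these $r$, provided this value is finite, Theorem~\ref{thm:life}(a) shows that $\eps\log\tau_{B_r}\to H(B_r)$ in probability.
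\end{rem}

\subsection{Consequences for the MMO patterns}

Theorem~\ref{thm:ldp} provides the exponents of the singularly perturbed Markov chain proposed in~\cite{BGK15}. In the regime of part (b), and whatever the past, a sample path entering the funnel follows a given excursion of action $I$ with probability $\ee^{-I/\eps}$ on the exponential scale. A change in the number of large oscillations, or a transfer to another folded node, is thus governed by the cheapest canard that produces it.

Theorem~\ref{thm:life}(b) is uniform in $\sigma$, so it includes the limit $\sigma\to0$ at fixed small $\eps$. It therefore identifies the size of the Arrhenius barrier as $\eps^{1/2+1/\mu+o(1)}$. This barrier controls the lifetime only for $\sigma$ below $\eps^{\beta_c}$. For larger noise, up to $\sigma\ll\sqrt\eps$, extrapolating Arrhenius' law would underestimate the logarithm of the lifetime, which stays at order $1/\eps$.

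When $B$ lies beyond the basin boundary, our statements concern the number of cycles $N$. We have not estimated the additional time that a path may spend near an invariant set in this boundary.

\section{Two examples}\label{sec:ex}

\subsection{An explicit exponent}

Suppose that near $p^*$ the system is given by~\eqref{eq:nf} without error terms. Along a canard, the action grows at rate $-2x$, while
\[
\frac{\dd}{\dd s}\Bigl(y+\frac{z^2}{\mu}\Bigr)=-(1+\mu)x .
\]
A canard ending at $(x,y,z)$ therefore has action
\begin{equation}\label{eq:explicit}
I=\frac{2(\mu x^2+z^2)}{\mu(1+\mu)} .
\end{equation}
On the attracting sheet, $y+z^2/\mu$ decreases. Moreover, every fold point with small $z>0$ is the endpoint of a canard. Indeed, on $C^r$ the ratio $Y=y/z^2$ satisfies
\[
z\frac{\dd Y}{\dd z}=-\frac2\mu\bigl(1-\sqrt Y\bigr)\bigl(1-\mu\sqrt Y\bigr),
\]
so the backward orbit from $Y=0$ tends to the node.

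Now let $z_1>0$ be small. Suppose that orbits landing on the other sheet near $\Gamma$ return to $p^*$ without meeting $B$ if $z<z_1$, and enter $B^\circ$ before returning if $z>z_1$. This can be arranged by the choice of $g$ on that sheet. The cheapest way of landing beyond $z_1$ is a canard ending on the fold, and so
\[
H=H'=\frac{2z_1^2}{\mu(1+\mu)} .
\]
This exponent is quadratic in $z_1$, like the upper bound on late escapes in~\cite[Theorem~6.4]{BGK15}. In contrast to that bound, it is exact and contains no factor $1/|\log\sigma|$.

\subsection{The Koper model}

The Koper model~\cite{Koper} is given by
\[
f=y-x^3+3x,\qquad g=\bigl(kx-2(y+\lambda)+z,\ \lambda+y-z\bigr).
\]
We take $k=-10$ and $\lambda=-7.6$ as in~\cite[Section~7]{BGK15}, with nondegenerate additive noise. Assumptions (A0) and (A1) hold. Each of the folds $x=\pm1$ carries one folded singularity. At these points the desingularised flow has the respective Jacobians
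\[
\begin{pmatrix}-10&1\\-2.4&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}-10&1\\-93.6&0\end{pmatrix}.
\]
The first is a node with $1/\mu\approx39.64$ and the second is a focus, so (A2) holds and Theorem~\ref{thm:ldp} applies. The probability of a macroscopic canard has a noise-independent exponent for $\eps^{20.5}\le\sigma\ll\sqrt\eps$. For weaker noise, $\sigma\le\eps^{20.6}$, the corresponding Arrhenius barrier is of size about $\eps^{40.1}$.

\appendix

\section{Technical lemmas}

\begin{lem}[Stabilisation]\label{lem:matrix}
For any square matrix $A$, any $D>0$ and any $\eta>0$, there is a $Q>0$ such that $D-AQ-QA^\T>0$ and $\frac12\Tr(DQ^{-1})<\Lambda(A)+\eta$.
\end{lem}

\begin{proof}
Choose a small $\theta>0$ such that $A+\theta\Id$ is hyperbolic. After a change of basis, $A+\theta\Id=A_u\oplus A_s$ with unstable and stable blocks. Let $Q_u,Q_s>0$ solve
\[
A_uQ_u+Q_uA_u^\T=D_{uu},\qquad A_sQ_s+Q_sA_s^\T=-\Id,
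\]
and put $Q=Q_u\oplus KQ_s$. Then
\[
D-AQ-QA^\T=\begin{pmatrix}2\theta Q_u&D_{us}\\ D_{su}&D_{ss}+K\Id+2\theta KQ_s\end{pmatrix},
\]
which is positive definite for large $K$. Finally, $\frac12\Tr(DQ^{-1})=\Tr A_u+\cO(1/K)$, and $\Tr A_u=\Lambda(A)+\cO(\theta)$.
\end{proof}

\begin{lem}[Stochastic convolutions]\label{lem:conv}
Let $\Phi$ be a bounded adapted process, and let $M_s=\int_0^s\ee^{-(s-r)/\ell}\Phi_r\,\dd W_r$. Then for all $\ell,h,T>0$,
\[
\P\Bigl\{\sup_{s\le T}|M_s|>h\sqrt\ell\Bigr\}\le C(1+T/\ell)\,\ee^{-ch^2},
\]
where $c,C$ depend only on the dimensions and on the bound on $\Phi$.
\end{lem}

\begin{proof}
We use the standard partition argument, cf.~\cite{BGbook}. For $(j-1)\ell\le s\le j\ell$, the norm $|M_s|$ is at most $\ee$ times that of the martingale $\int_0^s\ee^{-(j\ell-r)/\ell}\Phi_r\,\dd W_r$, whose bracket is $\cO(\ell)$. We apply the exponential martingale inequality to each component and sum over $j$.
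\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{Baudel} M.~Baudel and N.~Berglund. Spectral theory for random Poincar\'e maps. \emph{SIAM J. Math. Anal.}, 49:4319--4375, 2017.

\bibitem{Benoit} E.~Beno\^it. Canards et enlacements. \emph{Publ. Math. IH\'ES}, 72:63--91, 1990.

\bibitem{BG02} N.~Berglund and B.~Gentz. Pathwise description of dynamic pitchfork bifurcations with additive noise. \emph{Probab. Theory Related Fields}, 122:341--388, 2002.

\bibitem{BGbook} N.~Berglund and B.~Gentz. \emph{Noise-Induced Phenomena in Slow--Fast Dynamical Systems}. Springer, 2006.

\bibitem{BGK12} N.~Berglund, B.~Gentz, and C.~Kuehn. Hunting French ducks in a noisy environment. \emph{J. Differential Equations}, 252:4786--4841, 2012.

\bibitem{BGK15} N.~Berglund, B.~Gentz, and C.~Kuehn. From random Poincar\'e maps to stochastic mixed-mode-oscillation patterns. \emph{J. Dynam. Differential Equations}, 27:83--136, 2015. arXiv:1312.6353.

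\bibitem{Boerner} R.~B\"orner, R.~Deeley, R.~R\"omer, T.~Grafke, V.~Lucarini, and U.~Feudel. Saddle avoidance of noise-induced transitions in multiscale systems. arXiv:2311.10231.

\bibitem{BR} F.~Bouchet and J.~Reygner. Generalisation of the Eyring--Kramers transition rate formula to irreversible diffusion processes. \emph{Ann. Henri Poincar\'e}, 17:3499--3532, 2016.

\bibitem{BKW} M.~Br{\o}ns, M.~Krupa, and M.~Wechselberger. Mixed mode oscillations due to the generalized canard phenomenon. \emph{Fields Inst. Commun.}, 49:39--63, 2006.

\bibitem{BZ} A.~Budhiraja and P.~Zoubouloglou. Large deviations for small noise diffusions over long time. arXiv:2207.07282.

\bibitem{Deeley} R.~Deeley, P.~Ashwin, and U.~Feudel. Quantifying combined rate- and noise-induced transitions in a multiscale system. arXiv:2611.33449.

\bibitem{DDR} P.~De Maesschalck, F.~Dumortier, and R.~Roussarie. \emph{Canard Cycles: From Birth to Transition}. Springer, 2021.

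\bibitem{Survey} M.~Desroches, J.~Guckenheimer, B.~Krauskopf, C.~Kuehn, H.~Osinga, and M.~Wechselberger. Mixed-mode oscillations with multiple time scales. \emph{SIAM Review}, 54:211--288, 2012.

\bibitem{DGM} G.~Di Ges\`u and M.~Mariani. Full metastable asymptotic of the Fisher information. \emph{SIAM J. Math. Anal.}, 49:3048--3072, 2017.

\bibitem{FW} M.~Freidlin and A.~Wentzell. \emph{Random Perturbations of Dynamical Systems}. Springer, 1998.

\bibitem{Kelley} A.~Kelley. The stable, center-stable, center, center-unstable, unstable manifolds. \emph{J. Differential Equations}, 3:546--570, 1967.

\bibitem{Kifer} Y.~Kifer. On the principal eigenvalue in a singular perturbation problem with hyperbolic limit points and circles. \emph{J. Differential Equations}, 37:108--139, 1980.

\bibitem{Koper} M.~Koper. Bifurcations of mixed-mode oscillations in a three-variable autonomous Van der Pol--Duffing model with a cross-shaped phase diagram. \emph{Physica D}, 80:72--94, 1995.

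\bibitem{KS} H.~Kwakernaak and R.~Sivan. \emph{Linear Optimal Control Systems}. Wiley, 1972.

\bibitem{LLM} C.~Landim, J.~Lee, and M.~Mariani. The Gamma expansion of the level two large deviation rate functional for reversible diffusion processes. arXiv:2509.13222.

\bibitem{Nectoux} B.~Nectoux. The Eyring--Kramers formula for non-Gibbsian diffusions in a double-well potential. arXiv:2612.22087.

\bibitem{Puhalskii} A.~Puhalskii. On large deviations of coupled diffusions with time scale separation. arXiv:1306.5446.

\bibitem{Sowers} R.~Sowers. Random perturbations of canards. \emph{J. Theoret. Probab.}, 21:824--889, 2008.

\bibitem{Sternberg} S.~Sternberg. Local contractions and a theorem of Poincar\'e. \emph{Amer. J. Math.}, 79:809--824, 1957.

\bibitem{SW} P.~Szmolyan and M.~Wechselberger. Canards in $\R^3$. \emph{J. Differential Equations}, 177:419--453, 2001.

\bibitem{Wechselberger} M.~Wechselberger. Existence and bifurcation of canards in $\R^3$ in the case of a folded node. \emph{SIAM J. Appl. Dyn. Syst.}, 4:101--139, 2005.

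\end{thebibliography}
\end{small}

\end{document}
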